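\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\OMAX}{\operatorname{OMAX}}
\newcommand{\OMIN}{\operatorname{OMIN}}

\begin{document}

\title{Entanglement Breaking Maps by Least Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Paulsen, Todorov and Tomforde showed that the entanglement breaking
maps from $M_k$ to $M_m$ are the completely positive maps from
$\OMIN(M_k)$ to $\OMAX(M_m)$, and gave five further descriptions of
this class. We derive their theorem from the definitions by solving
one least squares problem. The proof uses no duality theorem for cones
or operator systems, and does not need to know that the separable
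matrices form a closed set.
\end{abstract}

\maketitle

\section{Introduction}

Entanglement breaking maps have been a standard class in quantum
information theory since the work of Horodecki, Shor and Ruskai
\cite{HSR}. Paulsen, Todorov and Tomforde \cite{PTT} found their place
in the theory of operator systems. The usual order on $M_k$ extends to
a weakest operator system structure $\OMIN(M_k)$ and to a strongest
one $\OMAX(M_k)$, and a map from $M_k$ to $M_m$ breaks entanglement
exactly when it is completely positive from $\OMIN(M_k)$ to
$\OMAX(M_m)$. The full result, \cite[Theorem~6.10]{PTT}, is the
equivalence of seven conditions. In this paper we give a short proof
of it, using only linear algebra and the fact that a continuous
function on a compact set has a minimum.

The original proof sets up a duality between operator system
structures and matrix orderings on the dual space, identifies the
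duals of $\OMIN(M_k)$ and $\OMAX(M_k)$ with the help of Choi's
theorem, and then passes to adjoint maps. Xhabli \cite{Xh} extended
this method to partially entanglement breaking maps. Johnston, Kribs,
Paulsen and Pereira \cite[Theorem~5 and Corollary~6]{JKPP} shortened
it by describing the cones concretely and quoting \cite{CK} for the
statement about $\OMIN$, while Johnston and St{\o}rmer \cite{JS}
placed it within the duality theory of mapping cones. The shortest
route that we know is through the results of Aubrun and
M\"uller-Hermes on general cones
\cite[Proposition~2.2 and Lemma~2.4]{AM}. Wherever the hard
implication is proved rather than quoted, these arguments rest on two
prior facts: the cone of separable matrices is closed, and a closed
cone equals its bidual.

We establish neither fact beforehand. Instead of approximating a
matrix from the whole separable cone, where the existence of a best
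approximation is the closedness problem itself, we approximate it by
sums of exactly $k^2m^2$ product terms, where existence is immediate.
A non-zero error would be orthogonal to every term, and this would
make one term redundant. Varying the freed term then shows that the
error is positive in $\OMIN(M_k)$, which our hypothesis will rule out.
The seven conditions can be ordered so that this argument is needed
once, and every other step is a direct use of the definitions. In
particular, the Archimedeanization in the definition of $\OMAX$ costs
only a passage to the limit in a matrix inequality.

The ideas that go into this argument are known, and our contribution
is only the shorter proof obtained by combining them. That the nearest
separable state yields an entanglement witness appears in \cite{BNT}
and \cite{PR}; it is the nearest point proof of separation, used for
Farkas' lemma in \cite{Ko} and \cite{Ka}. Removing a term by a linear
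dependence is the step behind Carath\'eodory's theorem. Haeffele and
Vidal \cite{HV} use a term freed in this way to certify global
optimality in factorization problems.

Section~\ref{s_prel} collects the definitions. Section~\ref{s_sep}
contains the least squares argument, and in Section~\ref{s_ent} we
deduce the theorem.

\section{Preliminaries}\label{s_prel}

Vectors are columns, $e_i$ and $E_{i,j}$ are the standard basis vectors
and matrix units, and $M_n^+$ is the cone of positive semidefinite
matrices. The positive linear functionals on $M_n$ are the maps
$X\mapsto\tr(aX)$ with $a\in M_n^+$. We identify $(X_{i,j})\in
M_n(M_k)$ with $\sum_{i,j}E_{i,j}\otimes X_{i,j}$, and put
$\phi_n(X)=(\phi(X_{i,j}))$ for a linear map $\phi$ defined on $M_k$.
A {\bf product vector} is a vector $x\otimes u\in\bb C^n\otimes\bb
C^k$, possibly zero. All sums are finite, and an empty sum is zero.

Following \cite[\S3]{PTT}, define subsets of $M_n(M_k)$ by
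\begin{align*}
C_n^{\min}(M_k)&=\Big\{X:\sum_{i,j}\overline{x_i}x_jX_{i,j}\in M_k^+
 \text{ for all } x\in\bb C^n\Big\},\\
D_n^{\max}(M_k)&=\Big\{\sum_l a_l\otimes P_l: a_l\in M_n^+,\
 P_l\in M_k^+\Big\},\\
C_n^{\max}(M_k)&=\big\{X: X+rI\in D_n^{\max}(M_k)
 \text{ for all } r>0\big\}.
\end{align*}
The cones of $\OMIN(M_k)$, $\OMAX(M_k)$ and $M_k$ at level $n$ are
$C_n^{\min}(M_k)$, $C_n^{\max}(M_k)$ and $M_n(M_k)^+$, respectively. A
map $\phi$ between two such systems is {\bf completely positive} if,
for every $n$, $\phi_n$ takes the $n$th cone of the first into the
$n$th cone of the second.

Since $(x\otimes u)^*X(x\otimes u)=
u^*\big(\sum_{i,j}\overline{x_i}x_jX_{i,j}\big)u$, a matrix $X$ lies in
$C_n^{\min}(M_k)$ if and only if $z^*Xz\ge0$ for every product vector
$z$. Clearly
\begin{equation}\label{chain}
D_n^{\max}(M_k)\subseteq C_n^{\max}(M_k)\subseteq M_n(M_k)^+
\subseteq C_n^{\min}(M_k).
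\end{equation}
If $s$ is a positive linear functional on $M_k$, then
\begin{equation}\label{slice}
s_n(X)\in M_n^+\quad\text{for all }X\in C_n^{\min}(M_k),
\end{equation}
because $x^*s_n(X)x=s\big(\sum_{i,j}\overline{x_i}x_jX_{i,j}\big)\ge0$.

A functional on $M_n\otimes M_k$ is {\bf separable} if it is a sum of
functionals $h\otimes s$ with $h$ and $s$ positive. A linear map
$\phi:M_k\to M_m$ is {\bf entanglement breaking} if $g\circ\phi_n$ is
separable for every $n$ and every positive linear functional $g$ on
$M_n\otimes M_m$. (As $\phi$ need not be unital, we do not normalize
these functionals.) The map $\phi^\flat:M_m\to M_k$ of
\cite[\S6]{PTT} is determined by
\begin{equation}\label{flat}
\tr\big(\phi(X)Y^t\big)=\tr\big(X\phi^\flat(Y)^t\big),
\qquad X\in M_k,\ Y\in M_m,
\end{equation}
so that $(\phi^\flat)^\flat=\phi$. We say that $\phi$ is
{\bf co-entanglement breaking} if $\phi^\flat$ is entanglement
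breaking.

\section{Separable functionals}\label{s_sep}

The statement below is known. It is a form of the Horodecki
separability criterion \cite{HHH}, with the bound on the number of
terms from \cite{Ho}; compare \cite[Proposition~6.1]{PTT}.

\begin{prop}\label{p_ls}
Let $f$ be a linear functional on $M_m(M_k)$ that is non-negative on
$C_m^{\min}(M_k)$, and let $N=k^2m^2$. Then there are product vectors
$z_1,\dots,z_N$ such that $f(X)=\sum_{l=1}^N z_l^*Xz_l$ for all $X$.
\end{prop}

\begin{proof}
By \eqref{chain}, $f$ is positive, so $f(X)=\tr(\rho X)$ with
$\rho=\rho^*$. The hermitian matrices in $M_m(M_k)$ form a real space
of dimension $N$, with inner product $\tr(XY)$ and norm $\|\cdot\|_2$.
Choose product vectors $z_1,\dots,z_N$ so that
$$W=\sum_{l=1}^N z_lz_l^*-\rho$$
has the least possible norm. This can be done because the product
vectors form a closed set (they are the $m\times k$ arrays of rank at
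most one), and because $\tr W$, and hence $\|W\|_2$, tends to infinity
with $\sum_l\|z_l\|^2$. We must show that $W=0$, so suppose not. Note
that, for any vector $z$ and real $t$,
\begin{equation}\label{var}
\|W+tzz^*\|_2^2=\|W\|_2^2+2t\,z^*Wz+t^2\|z\|^4.
\end{equation}

Replacing $z_l$ by $\sqrt{1+t}\,z_l$, where $|t|<1$, changes $W$ to
$W+tz_lz_l^*$. Minimality and \eqref{var} give $z_l^*Wz_l=0$ for every
$l$, and therefore
$$f(W)=\sum_{l=1}^N z_l^*Wz_l-\tr(W^2)=-\|W\|_2^2<0.$$

The equations $z_l^*Wz_l=0$ also place the $N$ matrices $z_lz_l^*$ in
the hyperplane orthogonal to $W$, so they satisfy a non-trivial real
relation $\sum_l c_lz_lz_l^*=0$. After dividing by a coefficient of
largest modulus and renumbering, we have $c_l\le c_N=1$ for all $l$.
Thus, for any product vector $z$ and any $t>0$,
$$W+tzz^*=\sum_{l=1}^{N-1}(1-c_l)z_lz_l^*+tzz^*-\rho$$
is again one of the matrices over which we minimized. Letting $t\to0$
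in \eqref{var} gives $z^*Wz\ge0$. Hence $W\in C_m^{\min}(M_k)$ and
$f(W)\ge0$, a contradiction.
\end{proof}

\section{Entanglement breaking maps}\label{s_ent}

We now prove \cite[Theorem~6.10]{PTT}, keeping its numbering of the
conditions.

\begin{thm}\label{main}
For a linear map $\phi:M_k\to M_m$, the following conditions are
equivalent:
\begin{itemize}
\item[(i)] $\phi$ is completely positive from $\OMIN(M_k)$ to $M_m$;
\item[(ii)] $\phi$ is entanglement breaking;
\item[(iii)] $\phi$ is co-entanglement breaking;
\item[(iv)] $\phi$ is completely positive from $M_k$ to $\OMAX(M_m)$;
\item[(v)] $\phi(Y)=\sum_l s_l(Y)P_l$ for some positive linear
functionals $s_l$ on $M_k$ and some $P_l\in M_m^+$;
\item[(vi)] $\phi(Y)=\sum_l A_l^*YA_l$ for some $A_l\in M_{k,m}$ of
rank one;
\item[(vii)] $\phi$ is completely positive from $\OMIN(M_k)$ to
$\OMAX(M_m)$.
\end{itemize}
\end{thm}

\begin{proof}
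(i)$\Rightarrow$(vi). Let $\omega=\sum_{p=1}^m e_p\otimes e_p$. The
functional $f(X)=\omega^*\phi_m(X)\omega$ is non-negative on
$C_m^{\min}(M_k)$. Take $z_l=x_l\otimes u_l$ as in
Proposition~\ref{p_ls} and put $A_l=u_lx_l^t$. Then
$$\phi(Y)_{p,q}=f(E_{p,q}\otimes Y)
=\sum_l\overline{(x_l)_p}\,(x_l)_q\,u_l^*Yu_l
=\sum_l(A_l^*YA_l)_{p,q},$$
and we discard those $A_l$ that are zero.

(vi)$\Rightarrow$(v). If $A=uw^*$, then $A^*YA=(u^*Yu)\,ww^*$.

(v)$\Rightarrow$(vii). For $X\in C_n^{\min}(M_k)$, \eqref{slice} gives
\begin{equation}\label{intoD}
\phi_n(X)=\sum_l(s_l)_n(X)\otimes P_l\in D_n^{\max}(M_m)
\subseteq C_n^{\max}(M_m).
\end{equation}

(vii)$\Rightarrow$(iv). This follows from \eqref{chain}.

(iv)$\Rightarrow$(i). The matrix $(E_{i,j})\in M_k(M_k)$ is positive,
so for each $r>0$ we can write
$(\phi(E_{i,j}))+rI=\sum_l a_l\otimes P_l$ with $a_l\in M_k^+$ and
$P_l\in M_m^+$. Comparing blocks, we find that
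$$\phi(Y)+r\tr(Y)I=\sum_l\tr(a_l^tY)P_l,\qquad Y\in M_k.$$
This map has the form (v), so \eqref{intoD} and \eqref{chain} show that
$\phi_n(X)+r\tr_n(X)\otimes I$ is a positive matrix whenever
$X\in C_n^{\min}(M_k)$. Now let $r\to0$.

(v)$\Rightarrow$(ii). If $g$ is a positive linear functional on
$M_n\otimes M_m$, then $g\circ\phi_n=\sum_l h_l\otimes s_l$, where the
functionals $h_l(a)=g(a\otimes P_l)$ are positive.

(ii)$\Rightarrow$(i). Let $X\in C_n^{\min}(M_k)$. By \eqref{slice},
$(h\otimes s)(X)=h(s_n(X))\ge0$ for positive $h$ and $s$. Hence
$g(\phi_n(X))\ge0$ for every positive linear functional $g$, that is,
$\phi_n(X)$ is a positive matrix.

It remains to include (iii). By \eqref{flat}, the operation $\flat$
takes the map $Y\mapsto A^*YA$ to the map $Y\mapsto(A^t)^*YA^t$. So
$\phi$ satisfies (vi) if and only if $\phi^\flat$ does. By the
equivalence of (ii) and (vi), applied to $\phi^\flat$, this happens if
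and only if (iii) holds.
\end{proof}

The equivalence of (ii), (v) and (vi) goes back to
\cite[Theorem~4]{HSR}. Note that the proof above needs (i) only at the
level $n=m$, and produces at most $k^2m^2$ terms in (v) and (vi).

\begin{remark}
The equality $C_k^{\max}(M_m)=D_k^{\max}(M_m)$, which is an ingredient
of the proof in \cite{PTT}, is here a consequence. Indeed, any element
of $C_k^{\max}(M_m)$ is $(\phi(E_{i,j}))$ for some linear map $\phi$,
and this membership is all that was used to derive (i) from (iv). Thus
$\phi$ satisfies (v), and $(\phi(E_{i,j}))\in D_k^{\max}(M_m)$ by
\eqref{intoD}.
\end{remark}

\end{document}
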